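\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Comment}
\newtheorem*{condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Span}{\mathrm{Span}}

\title{A short proof of consistent order estimation\\ for nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

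\begin{document}
\maketitle

\begin{abstract}
We consider the penalized least squares estimator of the number of states (the \emph{order}) of a nonparametric hidden Markov model. Leh\'ericy showed that it is strongly consistent, with no prior bound on the order. We give a short, self-contained proof of this theorem, with the same penalties and the same rates for the probability of error, under slightly weaker assumptions. One finite net and one martingale bound take the place of bracketing entropy, chaining and peeling, and a determinant takes the place of the identifiability of the parameters. The oracle inequality for the density of consecutive observations is obtained along the way.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

A hidden Markov model (HMM) describes observations whose distribution is driven by an unobserved finite Markov chain. The number of states of the chain is the \emph{order} of the model, and most methods of inference need it as an input. Estimating it is delicate, since the parameters of a model with too many states are not identifiable. In the nonparametric setting, one must also choose the dimension of the space in which the emission densities are approximated.

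\citet{Leh19} selects the order and this dimension together, by minimizing a penalized least squares criterion. His main theorem says that the selected order converges almost surely to the true one. The probability of selecting too few states is exponentially small, and that of selecting too many is polynomially small. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Related works}

The proof in \citet{Leh19}, which is the only one we know of, has two parts. The probabilistic part extends the work of \citet{dCGL16} on models of known order. It combines a Bernstein inequality for Markov chains \citep{Pau15}, a maximal inequality obtained by chaining, a peeling lemma \citep[for both, see][]{Mas07}, and a long construction of brackets for the models. The algebraic part separates the true density from the models of smaller order. It uses a compactness argument, together with extensions to signed emission functions of the identifiability theorems of \citet{GCR16} and \citet{AHL16}.

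Other estimators read the order as the rank of a matrix or of an operator. This idea goes back to \citet{Gil59}. It underlies the second, spectral, estimator of \citet{Leh19}, and that of \citet{DEEM24}. Recently, \citet{Men26} studied order selection by penalized least squares in regression with dependent errors. He also works with bracketing entropy, and obtains convergence in probability.

Our tools are classical. Union bounds over a discretized model appear in \citet{BC91}, and subtracting a quadratic term instead of localizing is the ``offset'' device of \citet{LRS15}. The martingale given by the Poisson equation is due to \citet{Gor69}, and was used for exponential inequalities by \citet{GO02}. Splitting a sum into residue classes is due to \citet{Hoe63}. Lemma~\ref{lem_indep} is essentially the first step of the identifiability proof of \citet{AHL16}, to whom we owe the idea of gaining one dimension per observation. We prove it with subspaces that are stable under coordinatewise products, as used for mixtures by \citet{GS22}. Finally, we keep from \citet{Leh19} the comparison of the estimator with a projection of the true density, through Pythagoras' theorem.

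\subsection{Contribution}

We prove Theorems 3 and 4 and Corollary 5 of \citet{Leh19} in full, together with its Theorem 7 (numbers refer to the arXiv version). The simplification rests on two observations.

First, the penalty already pays $\log(n)/n$ per parameter, which is the price of a single net of mesh $1/n$. The volume bound on the size of a net holds for every norm, so the net can be built directly in the supremum norm. No basis and no brackets are then needed. A union bound concludes, and the inequality needed at each point of the net has a direct martingale proof.

Second, to rule out small orders one does not have to identify the parameters. It is enough to find a continuous function that vanishes on all models of small order but not at the true density. A determinant does this.

The proof uses none of the concentration or identifiability theorems quoted above. It also dispenses with stationarity, aperiodicity and the $\Lb^2$ bound on the emission functions. When the emission densities are only assumed distinct, the required number of consecutive observations becomes linear in the order rather than cubic. We do not revisit the spectral estimator of \citet{Leh19}, or his rates for the individual parameters.

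\subsection{Outline of the paper}

Section~\ref{sec_def} sets up the model and the assumptions. Section~\ref{sec_ls} defines the estimator and states the results. They are proved in Section~\ref{sec_proofs}, which opens with the one deviation inequality that we need. This inequality is established in Appendix~\ref{app}.

\section{Definitions and assumptions}
\label{sec_def}

We write $[K]=\{1,\dots,K\}$ and $(f_1\otimes f_2)(y_1,y_2)=f_1(y_1)f_2(y_2)$. The notation $C\equiv C(a,b)$ means that $C$ depends only on $a$ and $b$. The positive integer $L$ is fixed throughout.

\subsection{Hidden Markov models}

Let $(X_j)_{j\ge1}$ be a Markov chain on $[K^*]$ with transition matrix $\Q^*$, and let $(\Yc,\mu)$ be a $\sigma$-finite measure space. Given the chain, the observations $Y_j\in\Yc$ are independent, and $Y_j$ has density $f^*_{X_j}\in\Lb^2(\Yc,\mu)$. We put $\f^*=(f_1^*,\dots,f^*_{K^*})$.

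For $\pi\in\R^K$, $\Q\in\R^{K\times K}$ and $\f\in\Lb^2(\Yc,\mu)^K$, define
\begin{equation}
\label{eq_g}
g^{\pi,\Q,\f}=\sum_{k_1,\dots,k_L\in[K]}\pi(k_1)\prod_{i=2}^L\Q(k_{i-1},k_i)\;f_{k_1}\otimes\dots\otimes f_{k_L}.
\end{equation}
We omit $\pi$ when it is the stationary distribution of an irreducible transition matrix $\Q$. Integrals, norms and inner products on $\Yc^m$ refer to $\mu^{\otimes m}$.

\subsection{Assumptions}

Fix a set $\Fc\subset\Lb^2(\Yc,\mu)$, whose elements need not be probability densities. Fix also nested subspaces $\Pf_M\subset\Lb^2(\Yc,\mu)$ with dense union, indexed by a set $\mathcal M$ of positive integers, with $\dim\Pf_M=M$. The letter $M$ always denotes an element of $\mathcal M$.

\begin{description}
\item[{[HX]}] $\Q^*$ is irreducible. We denote its stationary distribution by $\pi^*$ and set $g^*=g^{\Q^*,\f^*}$.
\item[{[HF]}] $\Fc$ contains $f_1^*,\dots,f^*_{K^*}$ and is stable under the orthogonal projection on each $\Pf_M$. Moreover, $\|f\|_\infty\le C_\Fc$ for all $f\in\Fc$, where $C_\Fc\ge1$.
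\item[{[Hid]}] $\Q^*$ is invertible, the $f_k^*$ are distinct, and $L\ge2(K^*-R+1)$, where $R=\dim\Span(\f^*)$.
\end{description}

These assumptions follow from those of \citet{Leh19}. There, [HX] asks for a stationary ergodic chain, and [HF] also bounds $\|f\|_2$. In place of [Hid], he assumes that $\Q^*$ is invertible and that one of the following holds:
\begin{itemize}
\item $\f^*$ is linearly independent and $L\ge3$. Then $R=K^*$, and [Hid] only needs $L\ge2$.
\item The $f_k^*$ are distinct and $L\ge(2K^*+1)((K^*)^2-2K^*+2)+1$. Then $L\ge2K^*$, which implies the bound in [Hid].
\end{itemize}

The elements of $\Pf_M$ are viewed as functions and $\|\cdot\|_\infty$ is the supremum norm. Essential suprema would change nothing: by separability of the spaces $\Pf_M\cap\Lb^\infty$, it suffices to remove a single null set from $\Yc$.

\section{Least squares estimation}
\label{sec_ls}

\subsection{Approximation spaces and estimators}

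One observes the blocks $Z_s=(Y_s,\dots,Y_{s+L-1})$ for $s\in[n]$. The empirical loss and the models are
\begin{gather*}
\gamma_n(t)=\|t\|_2^2-\frac2n\sum_{s=1}^nt(Z_s),\\
S_{K,M}=\{g^{\Q,\f}:\ \Q\text{ an irreducible $K\times K$ transition matrix},\ \f\in(\Fc\cap\Pf_M)^K\}.
\end{gather*}
The set $S_K$ is defined likewise, with $\f\in\Fc^K$. Given a penalty $\pen$, the estimator $(\hat K,\hat M,\hat g)$ is a minimizer of
\[
\gamma_n(t)+\pen(n,M,K)\qquad\text{over } K\le n,\ M\le n,\ t\in S_{K,M}.
\]
We measure the size of $S_{K,M}$ by
\[
D_{K,M}=MK+K^2-1\ \ge1.
\]

In all the statements below, $(\rho,A)\equiv(\rho,A)(C_\Fc,\Q^*,L)$ are the positive constants of Lemma~\ref{lem_main}, and $\beta=1/(2A)$. Two of the conditions on the penalty are
\begin{align}
\pen(n,M,K)&\ge\rho D_{K,M}\frac{\log n}{n}&&\text{for all $n$ and all $K,M\le n$},\label{eq_pen1}\\
\pen(n,M,K)&\underset{n\to\infty}{\longrightarrow}0&&\text{for all $K,M$}.\label{eq_pen2}
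\end{align}

\subsection{Underestimation of the order}

The models with too few states stay at a positive distance from $g^*$.

\begin{prop}
\label{prop_sep}
Assume \textbf{[HX]} and \textbf{[Hid]}. Then
$d:=\inf_{K<K^*}\inf_{t\in S_K}\|t-g^*\|_2>0$.
\end{prop}
\begin{proof}See Section~\ref{sec_id}.\end{proof}

This distance governs the probability of selecting such a model.

\begin{theorem}
\label{th_under}
Assume \textbf{[HX]}, \textbf{[HF]}, \textbf{[Hid]}, \eqref{eq_pen1} and \eqref{eq_pen2}. Then for all $n$ large enough,
\[
\Pb(\hat K<K^*)\le e^{-nd^2/(6A)}.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec_cons}.\end{proof}

\subsection{Overestimation of the order and consistency}

The last condition on the penalty, also taken from \citet{Leh19}, sets a price on superfluous states.

\begin{condition}[{\textbf{[Hpen]}$(\alpha,\rho)$}]
For all $n$ large enough, all $M\le n$ and all $K$ with $K^*<K\le n$,
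\[
\pen(n,M,K)-\pen(n,M,K^*)\ge(\rho D_{K,M}+\alpha)\frac{\log n}{n}.
\]
\end{condition}

\begin{theorem}
\label{th_over}
Assume \textbf{[HX]}, \textbf{[HF]} and \textbf{[Hpen]}$(\alpha,\rho)$ for some $\alpha\ge0$. Then for all $n$ large enough,
\[
\Pb(\hat K>K^*)\le n^{-\beta\alpha}.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec_cons}.\end{proof}

\begin{corollary}
\label{cor}
Assume \textbf{[HX]}, \textbf{[HF]}, \textbf{[Hid]}, \eqref{eq_pen1}, \eqref{eq_pen2} and \textbf{[Hpen]}$(\alpha/\beta,\rho)$ for some $\alpha>1$. Then $\Pb(\hat K\ne K^*)=O(n^{-\alpha})$, and $\hat K\to K^*$ almost surely.
\end{corollary}
\begin{proof}
Add the bounds of Theorems~\ref{th_under} and~\ref{th_over}, and apply the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
Only large values of $n$ matter in \eqref{eq_pen1}. Since $D_{K,M}/K$ increases with $K$, one has $D_{K,M}-D_{K^*,M}\ge D_{K,M}/(K^*+1)$ for $K>K^*$. The corollary therefore applies, for every $\alpha>1$, to the penalty $D_{K,M}(\log n)^2/n$, which uses no knowledge of the true model.
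\end{remark}

\subsection{Oracle inequality}

Theorem~\ref{th_under} will be deduced from the following bound.

\begin{theorem}
\label{th_oracle}
Assume \textbf{[HX]}, \textbf{[HF]} and \eqref{eq_pen1}. For all $n\ge2$ and $x>0$, with probability at least $1-e^{-x}$,
\[
\|\hat g-g^*\|_2^2\le\inf_{K,M\le n}\ \inf_{r\in S_{K,M}}\big\{3\|r-g^*\|_2^2+2\,\pen(n,M,K)\big\}+3A\frac xn.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec_cons}.\end{proof}

\section{Proofs}
\label{sec_proofs}

\subsection{Main technical result}

Let $\nu(h)=\frac1n\sum_{s=1}^nh(Z_s)-\int hg^*$. Then
\begin{equation}
\label{eq_nu}
\gamma_n(t)=\|t-g^*\|_2^2-\|g^*\|_2^2-2\nu(t).
\end{equation}

\begin{lemma}
\label{lem_main}
Assume \textbf{[HX]} and \textbf{[HF]}. There are positive constants $(\rho,A)\equiv(\rho,A)(C_\Fc,\Q^*,L)$ with the following property. Let $n\ge2$, $x\ge0$, and let $\Rc$ be a deterministic set of at most $n$ elements of $\bigcup_{K,M}S_{K,M}$. With probability at least $1-e^{-x}$, for all $K,M\le n$, all $t\in S_{K,M}$ and all $r\in\Rc$,
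\[
2\nu(t-r)\le\frac14\|t-r\|_2^2+\rho D_{K,M}\frac{\log n}n+A\frac xn.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\end{proof}

\subsection{Identifiability proofs}
\label{sec_id}

\begin{lemma}
\label{lem_indep}
Let $P$ be an invertible $K\times K$ transition matrix, and let $f_1,\dots,f_K$ be distinct probability densities spanning a space of dimension $R$. Define
\[
b_k^1=f_k,\qquad b_k^{m+1}=f_k\otimes\sum_lP(k,l)\,b_l^m.
\]
Then $b_1^m,\dots,b_K^m$ are linearly independent for all $m\ge K-R+1$.
\end{lemma}

\begin{proof}
Let $V_m\subset\R^K$ be the space of the vectors $(\int\phi\,b_k^m)_{k\in[K]}$, for $\phi$ bounded and measurable. A vector $z$ is orthogonal to $V_m$ if and only if $\sum_kz(k)b_k^m=0$, so $\dim V_m=\dim\Span(b_1^m,\dots,b_K^m)$. In particular $\dim V_1=R$. It suffices to show that $\dim V_m$ increases strictly until it equals $K$, and then stays there.

Every $V_m$ contains $\one=(1,\dots,1)$. Let $W=PV_m$, so that $\one\in W$ and $\dim W=\dim V_m$. Taking $\phi=\phi_1\otimes\phi_2$ shows that the coordinatewise product of a vector of $V_1$ and a vector of $W$ lies in $V_{m+1}$. In particular $W\subset V_{m+1}$, and $\dim V_{m+1}\ge\dim V_m$.

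Suppose that equality holds. Then $V_{m+1}=W$, so $W$ is stable under multiplication by $V_1$. As $\one\in W$, it contains every product of vectors of $V_1$. For $k\ne l$ we have $f_k\ne f_l$ and $\one\in V_1$, so some $v_{k,l}\in V_1$ has $v_{k,l}(k)=1$ and $v_{k,l}(l)=0$. The product $\prod_{l\ne k}v_{k,l}$ is the $k$-th coordinate vector. Hence $W=\R^K$ and $\dim V_m=K$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop_sep}.}
Write $L=L_1+L_2$ with $L_1,L_2\ge K^*-R+1$. The time reversal $\tilde\Q(k,l)=\pi^*(l)\Q^*(l,k)/\pi^*(k)$ is an invertible transition matrix, and
\[
\pi^*(k_1)\prod_{i=2}^{L_1}\Q^*(k_{i-1},k_i)=\pi^*(k_{L_1})\prod_{i=2}^{L_1}\tilde\Q(k_i,k_{i-1}).
\]
Let $a_k$ be the function $b_k^{L_1}$ of Lemma~\ref{lem_indep} for $(\tilde\Q,\f^*)$, with its arguments in reverse order. Let $b_l$ be the function $b_l^{L_2}$ for $(\Q^*,\f^*)$. Then \eqref{eq_g} reads
\[
g^*=\sum_{k,l}\pi^*(k)\Q^*(k,l)\,a_k\otimes b_l.
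\]
Both families are square integrable and linearly independent. Hence there are square integrable $\phi_i$ and $\psi_j$ with $\langle a_k,\phi_i\rangle=\delta_{k,i}$ and $\langle b_l,\psi_j\rangle=\delta_{l,j}$. The matrix
\[
\mathbf N(t)=\big(\langle t,\phi_i\otimes\psi_j\rangle\big)_{i,j\in[K^*]}
\]
depends continuously on $t\in\Lb^2(\Yc^L)$, and $\mathbf N(g^*)=\mathrm{Diag}(\pi^*)\Q^*$ is invertible.

Now let $t\in S_K$. Grouping the terms of \eqref{eq_g} by the value of $k_{L_1}$ writes $t$ as a sum of $K$ tensor products of a function on $\Yc^{L_1}$ and a function on $\Yc^{L_2}$. So $\mathbf N(t)$ has rank at most $K$. The continuous function $\det\mathbf N$ thus vanishes on $\bigcup_{K<K^*}S_K$ but not at $g^*$. \qed

\subsection{Consistency proofs}
\label{sec_cons}

On the event of Lemma~\ref{lem_main}, let $K,M\le n$ and $r\in\Rc\cap S_{K,M}$. By definition of the estimator,
$\gamma_n(\hat g)+\pen(n,\hat M,\hat K)\le\gamma_n(r)+\pen(n,M,K)$.
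Using \eqref{eq_nu}, and the lemma with $t=\hat g$, we get
\begin{multline}
\label{eq_basic}
\|\hat g-g^*\|_2^2-\|r-g^*\|_2^2-\frac14\|\hat g-r\|_2^2\\
\le\pen(n,M,K)-\pen(n,\hat M,\hat K)+\rho D_{\hat K,\hat M}\frac{\log n}n+A\frac xn.
\end{multline}
All three theorems come from this inequality.

Let $g_M^*$ be obtained from $g^*$ by replacing each $f_k^*$ with its projection on $\Pf_M$. By \textbf{[HF]}, $g_M^*\in S_{K^*,M}$. The projection of a tensor product is the tensor product of the projections, so $g_M^*$ is the orthogonal projection of $g^*$ on $\Pf_M^{\otimes L}$. By density, $\inf_M\|g_M^*-g^*\|_2=0$.

\paragraph{Proof of Theorem~\ref{th_oracle}.}
Choose $(K,M,r)$ attaining the infimum in the statement up to $Ax/n$, and take $\Rc=\{r\}$. Since $\|\hat g-r\|_2^2\le2\|\hat g-g^*\|_2^2+2\|r-g^*\|_2^2$, inequalities \eqref{eq_basic} and \eqref{eq_pen1} give
\[
\frac12\|\hat g-g^*\|_2^2-\frac32\|r-g^*\|_2^2\le\pen(n,M,K)+A\frac xn.
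\]
The result follows on multiplying by $2$. \qed

\paragraph{Proof of Theorem~\ref{th_under}.}
We may assume $K^*\ge2$. Fix $M$ such that $3\|g_M^*-g^*\|_2^2<d^2/2$. By \eqref{eq_pen2}, the infimum in Theorem~\ref{th_oracle} is less than $d^2/2$ for large $n$. Take $x=nd^2/(6A)$. Then $\|\hat g-g^*\|_2<d$ with probability at least $1-e^{-x}$, and this forces $\hat K\ge K^*$. \qed

\paragraph{Proof of Theorem~\ref{th_over}.}
We may assume $\alpha>0$, and $n\ge\max(2,K^*)$ large enough for \textbf{[Hpen]}. Take $\Rc=\{g_M^*:M\le n\}$ and $x=\beta\alpha\log n$. Apply \eqref{eq_basic} with $(K,M)=(K^*,\hat M)$ and $r=g^*_{\hat M}$. Since $\hat g\in\Pf_{\hat M}^{\otimes L}$, Pythagoras' theorem shows that the left side equals $\frac34\|\hat g-r\|_2^2\ge0$. If $\hat K>K^*$, the right side is at most
\[
-\alpha\frac{\log n}n+A\frac xn=-\frac\alpha2\,\frac{\log n}n<0.
\]
Hence $\hat K\le K^*$ on an event of probability at least $1-e^{-x}=1-n^{-\beta\alpha}$. \qed

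\begin{remark}
If the criterion is only minimized up to $1/n$, then \eqref{eq_basic}, and with it every result above, holds with $\rho+2$ in place of $\rho$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Alexandrovich et~al.(2016)]{AHL16}
G. Alexandrovich, H. Holzmann and A. Leister (2016). Nonparametric identification and maximum likelihood estimation for hidden Markov models. \emph{Biometrika} 103, 423--434.

\bibitem[Barron and Cover(1991)]{BC91}
A. R. Barron and T. M. Cover (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

\bibitem[De Castro et~al.(2016)]{dCGL16}
Y. De Castro, \'E. Gassiat and C. Lacour (2016). Minimax adaptive estimation of nonparametric hidden Markov models. \emph{J. Mach. Learn. Res.} 17.

\bibitem[Du Roy de Chaumaray et~al.(2024)]{DEEM24}
M. Du Roy de Chaumaray, S. El Kolei, M.-P. Etienne and M. Marbac (2024). Estimation of the order of non-parametric hidden Markov models using the singular values of an integral operator. \emph{J. Mach. Learn. Res.} 25(415), 1--37.

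\bibitem[Gassiat et~al.(2016)]{GCR16}
\'E. Gassiat, A. Cleynen and S. Robin (2016). Inference in finite state space non parametric hidden Markov models and applications. \emph{Stat. Comput.} 26, 61--71.

\bibitem[Gilbert(1959)]{Gil59}
E. J. Gilbert (1959). On the identifiability problem for functions of finite Markov chains. \emph{Ann. Math. Statist.} 30, 688--697.

\bibitem[Glynn and Ormoneit(2002)]{GO02}
P. W. Glynn and D. Ormoneit (2002). Hoeffding's inequality for uniformly ergodic Markov chains. \emph{Statist. Probab. Lett.} 56, 143--146.

\bibitem[Gordin(1969)]{Gor69}
M. I. Gordin (1969). The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 739--741.

\bibitem[Gordon and Schulman(2022)]{GS22}
S. L. Gordon and L. J. Schulman (2022). Hadamard extensions and the identification of mixtures of product distributions. \emph{IEEE Trans. Inform. Theory} 68.

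\bibitem[Hoeffding(1963)]{Hoe63}
W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem[Leh\'ericy(2019)]{Leh19}
L. Leh\'ericy (2019). Consistent order estimation for nonparametric hidden Markov models. \emph{Bernoulli} 25, 464--498. arXiv:1606.00622.

\bibitem[Liang et~al.(2015)]{LRS15}
T. Liang, A. Rakhlin and K. Sridharan (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{Proceedings of the 28th Conference on Learning Theory}.

\bibitem[Massart(2007)]{Mas07}
P. Massart (2007). \emph{Concentration Inequalities and Model Selection}. Lecture Notes in Mathematics 1896, Springer.

\bibitem[Mendes(2026)]{Men26}
E. F. Mendes (2026). Consistent order selection under non-identifiability and dependence. arXiv:2609.23220.

\bibitem[Paulin(2015)]{Pau15}
D. Paulin (2015). Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} 20.

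\end{thebibliography}

\appendix

\section{Proof of the main technical result}
\label{app}

Let $B=C_\Fc^L$. Every element of $S_K$ is a convex combination of tensor products of elements of $\Fc$, and so is bounded by $B$. The same holds for the density $p_k$ of $Z_1$ given $X_1=k$, which is \eqref{eq_g} for $(\Q^*,\f^*)$ with $\pi$ the point mass at $k$. Note that $g^*=\sum_k\pi^*(k)p_k$. For a bounded function $h$ on $\Yc^L$, set
\[
v(h)^2=\max_k\int h^2p_k,\qquad F(h)=\nu(h)-\frac{v(h)^2}{8B}.
\]
Thus $v(h)\le\|h\|_\infty$ and $v(h)^2\le B\|h\|_2^2$.

\subsection{Concentration inequality for one function}

\begin{lemma}
\label{lem_one}
There is a constant $c\equiv c(C_\Fc,\Q^*,L)\ge32LB$ such that, whenever $\|h\|_\infty\le2B$ and $y\ge0$,
\[
\Pb\big(F(h)>cy/n\big)\le2e^{-y}.
\]
\end{lemma}

\begin{proof}
Since $\Q^*$ is irreducible, the kernel of $\mathrm{Id}-\Q^*$ consists of the constant vectors. So $\mathrm{Id}-\Q^*$ is a bijection of the space $\{a\in\R^{K^*}:\sum_k\pi^*(k)a(k)=0\}$. Let $\tau$ be the norm of its inverse for $\|\cdot\|_\infty$, and let $\kappa=2+4\tau$.

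Write $v=v(h)$. The vector $a(k)=\int hp_k-\int hg^*$ lies in that space, and both integrals are at most $v$ in absolute value. Hence $u-\Q^*u=a$ for some $u$ with $\|u\|_\infty\le2\tau v$. Put
\[
\xi_s=h(Z_s)-\int hg^*+u(X_{s+1})-u(X_s),\qquad\Gc_s=\sigma(X_1,\dots,X_s,Y_1,\dots,Y_{s-1}).
\]
Then $\xi_s$ is $\Gc_{s+L}$-measurable and $|\xi_s|\le|h(Z_s)|+(\kappa-1)v$. Given $\Gc_s$, the block $Z_s$ has density $p_{X_s}$ and $X_{s+1}$ has distribution $\Q^*(X_s,\cdot)$. Therefore
\[
\E[\xi_s\mid\Gc_s]=0,\qquad\E[\xi_s^2\mid\Gc_s]\le\kappa^2v^2,\qquad|\xi_s|\le2\kappa B.
\]
Let $\lambda=1/(8\kappa^2B)$. As $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E[e^{\lambda\xi_s}\mid\Gc_s]\le e^{\lambda^2\kappa^2v^2}=e^{\lambda v^2/(8B)}.
\]
For $j\in[L]$, let $T_j$ be the sum of $\lambda(\xi_s-v^2/(8B))$ over the $s\in[n]$ congruent to $j$ modulo $L$. Successive conditioning gives $\E e^{T_j}\le1$, so $\E e^{(T_1+\dots+T_L)/L}\le1$ by convexity. The terms in $u$ telescope:
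\[
T_1+\dots+T_L=\lambda nF(h)+\lambda\big(u(X_{n+1})-u(X_1)\big).
\]
The last term is at most $2\kappa B\lambda\le1/8$ in absolute value. Thus $\E e^{\lambda nF(h)/L}\le2$, and Markov's inequality gives the claim with $c=L/\lambda=8\kappa^2LB$.
\end{proof}

\subsection{Covering of the models}

\begin{lemma}
\label{lem_net}
For $n\ge2$, there is a set $\mathcal N_{K,M}\subset S_{K,M}$ with at most $n^{9D_{K,M}}$ elements such that every $t\in S_{K,M}$ satisfies $\|t-t'\|_\infty\le2LB/n$ for some $t'\in\mathcal N_{K,M}$.
\end{lemma}

\begin{proof}
Give $\R^K\times\R^{K\times K}\times\Span(\Fc\cap\Pf_M)^K$ the maximum of the three norms
\[
\|\pi\|=\sum_k|\pi(k)|,\qquad\|\Q\|=\max_k\sum_l|\Q(k,l)|,\qquad\|\f\|=\max_k\|f_k\|_\infty/C_\Fc.
\]
This space has dimension $m\le K+K^2+MK\le3D_{K,M}$, and its unit ball contains the parameters $(\pi,\Q,\f)$ of $S_{K,M}$. Take a maximal set of these parameters at mutual distances greater than $1/n$. Every parameter of $S_{K,M}$ is within $1/n$ of this set. The balls of radius $1/(2n)$ around its points are disjoint and lie in a ball of radius $1+1/(2n)$. Comparing volumes, it has at most $(2n+1)^m\le n^{3m}$ points. Let $\mathcal N_{K,M}$ be its image under \eqref{eq_g}.

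The sum \eqref{eq_g} is multilinear in $2L$ arguments: $\pi$, the $L-1$ copies of $\Q$ and the $L$ copies of $\f$. Summing over $k_L$, then $k_{L-1}$, and so on, bounds its supremum norm by $B$ times the product of the norms of these arguments. Changing one argument at a time shows that $(\pi,\Q,\f)\mapsto g^{\pi,\Q,\f}$ is $2LB$-Lipschitz on the unit ball, which proves the lemma.
\end{proof}

\subsection{Choice of parameters}

Apply Lemma~\ref{lem_one} to $h=t'-r$ with $y=x+13D_{K,M}\log n$, for every $K,M\le n$, $t'\in\mathcal N_{K,M}$ and $r\in\Rc$. The probability that one of these bounds fails is at most
\[
\sum_{K,M\le n}n\cdot n^{9D_{K,M}}\cdot2e^{-x}n^{-13D_{K,M}}\le2n^{3}n^{-4}e^{-x}\le e^{-x}.
\]
Suppose that none fails. For $h$ and $h'$ bounded by $2B$, we have $|\nu(h)-\nu(h')|\le2\|h-h'\|_\infty$ and $|v(h)^2-v(h')^2|\le4B\|h-h'\|_\infty$, so that $|F(h)-F(h')|\le3\|h-h'\|_\infty$. By Lemma~\ref{lem_net}, for all $K,M\le n$, $t\in S_{K,M}$ and $r\in\Rc$,
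\[
F(t-r)\le\frac{c\,(x+13D_{K,M}\log n)+6LB}{n}\le\frac{c\,(x+14D_{K,M}\log n)}{n},
\]
where we used $6LB\le c\log2$. Finally, $2\nu(h)\le2F(h)+\frac14\|h\|_2^2$. Lemma~\ref{lem_main} follows with $\rho=28c$ and $A=2c$. \qed

\end{document}
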